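\documentclass{amsart}

\usepackage{amssymb}
\usepackage{eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\x}{\times}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{Fundamental Groups of Categorical Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the fundamental group of any moduli space of an algebraic stack that has the universal property Zariski locally. It is the fundamental group of the stack modulo those of the geometric fibers. For a coarse moduli space this is Noohi's formula, obtained here without axioms on covering spaces and without conditions on the stabilizers. We also show that Noohi's formula is false for general coarse moduli spaces, already for smooth Deligne--Mumford stacks of dimension two.
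\end{abstract}

\maketitle

\section{Introduction}

The fundamental group of a connected algebraic stack $\X$ receives a homomorphism $\omega_y$ from the stabilizer group of each geometric point $y$. Let $N$ be the closed normal subgroup generated by the images of these maps. Noohi (\cite{Noohi}, Theorem 7.11) proved that $\pi_1(\X)/N$ is the fundamental group of the moduli space of $\X$. The term \emph{moduli space} is used there axiomatically. One axiom asks for a bijection on geometric points, and three others prescribe the behavior of moduli spaces with respect to covering spaces. These three carry the geometric content of the theorem, and they must be verified separately for each kind of moduli space.

The required descent of covering spaces is known for stacks with finite inertia \cite{KM, RydhQ}. It is known more generally for strongly geometric quotients, by work of Rydh \cite{RydhQ} extending that of Koll\'ar \cite{Kollar}. For good and adequate moduli spaces it follows from Luna's fundamental lemma (\cite{AHR}, Theorem 3.14), and the resulting formula for the fundamental group is discussed by Landi (\cite{Landi}, Section 4). Biswas and Borne \cite{BB} treat Nori's fundamental group for good moduli spaces. In each of these settings the moduli map is universally closed.

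We show that the universal property alone is enough, provided that it is local. Call a quasi-compact morphism $\pi \colon \X \to X$ to an algebraic space a \emph{local moduli space} if $\pi^{-1}(U) \to U$ is initial among maps to algebraic spaces for every quasi-compact open $U \subseteq X$. Keel--Mori spaces, good and adequate moduli spaces, and quasi-compact uniform categorical quotients in the category of algebraic spaces are all of this kind. Let $K \subseteq \pi_1(\X)$ be the closed normal subgroup generated by the fundamental groups of the geometric fibers of $\pi$. Our main result is the following.

\begin{thm}\label{T:intro1}
If $\X$ is connected and $\pi \colon \X \to X$ is a local moduli space, then $\pi_1(\X)/K \cong \pi_1(X)$. If $\pi$ is also bijective on geometric points, then $K=N$ (see Theorem \ref{T:main}).
\end{thm}

We do not assume that $\pi$ is closed, submersive or of finite type. There is no Noetherian hypothesis, and the stabilizers may be non-reductive and may jump. The formula has the same shape as Grothendieck's formula for proper morphisms with connected fibers (\cite{SGA1}, Expos\'e IX, Section 6).

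One would like to drop the word ``local'', at least for a \emph{coarse moduli space} in the classical sense, that is, a morphism which is initial among maps to algebraic spaces and bijective on geometric points. Coarse moduli spaces are among the notions that the axioms of \cite{Noohi} are meant to cover. It turns out that the formula fails for them.

\begin{thm}\label{T:intro2}
For every finite group $G$ there is a smooth connected Deligne--Mumford stack $\X$ of finite type over $\C$, with coarse moduli space $\A^2$, such that $\pi_1(\X)/N$ surjects onto $G$ (see Theorem \ref{T:counter} for the exact value of this quotient).
\end{thm}

Dimension two is the smallest in which this can happen (Proposition \ref{P:curves}). Nor can $K$ be replaced by $N$ for general local moduli spaces, even when $\X$ is smooth (Example \ref{E:fibers}).

The proof of Theorem \ref{T:intro1} rests on one observation. A covering space that descends over an open subspace of $X$, and is trivial over the complement, can be used to build a map from $\X$ to a new algebraic space, which is usually not separated. The universal property, applied to this map, makes the covering space descend. The gluing construction and the d\'evissage that we use are taken from Raynaud--Gruson (\cite{RG}, Section 5.7) and Rydh \cite{RydhD}. Along the way we prove that local moduli spaces are stable under \'etale base change (Theorem \ref{T:base}).

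The paper has two parts. The first proves the formula. The second contains the counterexamples, and an extension to the infinite covering spaces that define the pro-\'etale fundamental group.

\tableofcontents

\section{Review and Conventions}\label{S:review}

We follow \cite{SP}, except that all algebraic spaces and stacks are assumed to be quasi-separated. In particular, universal properties are only required to hold against quasi-separated algebraic spaces. Geometric points are spectra of algebraically closed fields.

\'Etale morphisms are always representable. A \emph{covering space} is a finite \'etale morphism, with possibly disconnected source. An \'etale morphism $\E \to \X$ is \emph{fixed point reflecting}, or FPR, if for every geometric point $y$ of $\X$ the group $\Aut(y)$ acts trivially on the fiber over $y$. For a covering space of a connected stack this action is the one given by $\omega_y$, so the covering space is FPR if and only if $N$ acts trivially on its fiber.

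Let $\pi \colon \X \to X$ be a quasi-compact morphism to an algebraic space. Base change along $T \to X$ is denoted by a subscript, as in $\X_T$.

\begin{defn}
An \'etale morphism $\E \to \X$ \emph{descends} if it is isomorphic to $\X_E \to \X$ for some \'etale morphism $E \to X$. It is \emph{split over} $T \to X$ if $\E_T$ is a disjoint union of copies of $\X_T$, which we call the \emph{sheets}. It is \emph{fiberwise split} if it is split over every geometric point of $X$.
\end{defn}

We use the following standard facts without further reference.

\begin{itemize}
\item The functor $\pi_*$ preserves quasi-coherence and commutes with flat base change.
\item A separated quasi-finite morphism $h \colon P \to T$ of algebraic spaces is quasi-affine, that is, $P \to \Spec_T h_*\OO_P$ is an open immersion (\cite{LM}, Th\'eor\`eme A.2).
\item A quasi-compact separated \'etale morphism of locally constant degree is finite. Being split is insensitive to nilpotent thickenings and to purely inseparable field extensions.
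\item Let $S=\varprojlim S_\lambda$ be a cofiltered limit of affine schemes over $X$. Quasi-compact open substacks of $\X_S$, and sections over $\X_S$ of an \'etale morphism, are defined over some $S_\lambda$, uniquely up to increasing $\lambda$. A quasi-compact \'etale morphism that is split over $S$ is split over some $S_\lambda$ (\cite{RydhA}, Appendix B).
\item The topological space of a quasi-compact stack is spectral, so it is compact in the constructible topology. The image of a quasi-compact morphism is closed in that topology.
\end{itemize}

\subsection{\'Etale neighborhoods}

An \'etale morphism is an \emph{\'etale neighborhood} of a closed subset of its target if its geometric fibers over that subset are single points. We need the following result (\cite{RydhD}, Theorems B and C, and Section 2).

\begin{prop}\label{P:pushout}
\begin{itemize}
\item[$\mathbf{i}$)] Let $\mathcal{U} \subseteq \X$ be open, and let $\Y \to \X$ be an \'etale neighborhood of its complement. Then $\X$ is the pushout of $\Y$ and $\mathcal{U}$ along $\Y \x_{\X} \mathcal{U}$.
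\item[$\mathbf{ii}$)] Let $P \to Y$ be a quasi-compact open immersion and $P \to U$ a quasi-compact separated \'etale morphism of algebraic spaces. Then the pushout $X^+=Y \amalg_P U$ is an algebraic space, $U \to X^+$ is an open immersion, and $P=Y \x_{X^+} U$. The morphism $Y \to X^+$ is a quasi-compact separated \'etale neighborhood of $X^+ \setminus U$.
\end{itemize}
\end{prop}

\part{The formula}

\section{Local Moduli Spaces}

\begin{defn}
A quasi-compact morphism $\pi \colon \X \to X$ from an algebraic stack to an algebraic space is a \emph{categorical moduli space} if every morphism from $\X$ to an algebraic space factors uniquely through $\pi$. It is a \emph{local moduli space} if $\X_U \to U$ is a categorical moduli space for every quasi-compact open $U \subseteq X$.
\end{defn}

The following condition on a morphism $\pi \colon \X \to X$ is stable under \'etale base change:
\begin{itemize}
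\item[$\mathbf{(S)}$] $\pi$ is quasi-compact and surjective, and $\OO_X \to \pi_*\OO_{\X}$ is an isomorphism.
\end{itemize}

\begin{lem}\label{L:S}
If $\pi$ is a categorical moduli space, then $\OO_X=\pi_*\OO_{\X}$. A local moduli space satisfies $\mathbf{(S)}$.
\end{lem}

\begin{proof}
The canonical map $\X \to \Spec_X \pi_*\OO_{\X}$ factors through $X$. By uniqueness, the resulting map is a section of $\Spec_X \pi_*\OO_{\X} \to X$. It corresponds to a homomorphism of $\OO_X$-algebras $\pi_*\OO_{\X} \to \OO_X$ whose composite with $\OO_X \to \pi_*\OO_{\X}$ is the identity of $\pi_*\OO_{\X}$. This proves the first claim.

Suppose that $\pi$ is local and not surjective. Its image is closed in the constructible topology, so it misses a nonempty set $U \setminus U'$, where $U' \subseteq U$ are quasi-compact opens. Then $\X_U \to U$ factors through $U'$. By the universal property so does the identity of $U$, which is absurd.
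\end{proof}

\begin{lem}\label{L:ff}
Assume that $\pi$ satisfies $\mathbf{(S)}$.
\begin{itemize}
\item[$\mathbf{i}$)] If $T \to X$ is quasi-affine, every $X$-morphism $\X \to T$ comes from a unique section of $T \to X$.
\item[$\mathbf{ii}$)] Two morphisms from $X$ to an algebraic space that agree on $\X$ are equal. Hence, whether a morphism from $\X$ to an algebraic space factors through $X$ can be checked \'etale locally on $X$.
\item[$\mathbf{iii}$)] The functor $E \mapsto \X_E$ is fully faithful on separated \'etale morphisms $E \to X$. If $E \to X$ is \'etale and $\X_E \to \X$ is separated, quasi-compact or finite, then so is $E \to X$. Hence, whether a separated \'etale morphism to $\X$ descends can be checked \'etale locally on $X$.
\end{itemize}
\end{lem}

\begin{proof}
For affine $T \to X$, part ($\mathbf{i}$) restates that $\pi_*\OO_{\X}=\OO_X$. In general $T$ is open in an affine $X$-space, and the section of the latter lands in $T$ because $\pi$ is surjective.

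The equalizer of two morphisms as in ($\mathbf{ii}$) is a monomorphism of finite type to $X$, so it is quasi-affine over $X$. By ($\mathbf{i}$) it has a section, so it is all of $X$. The same holds after \'etale base change, so local factorizations glue.

Let $E, E' \to X$ be separated and \'etale. We must show that every $X$-morphism $\X_E \to E'$ factors uniquely through $E$. By ($\mathbf{ii}$) we may assume that $E$ is affine. The morphism then lands in a quasi-compact open subspace of $E'$, which is quasi-affine over $X$. So ($\mathbf{i}$) applies to $\X_E \to E$.

For the remaining claims, note that $\pi$ and its \'etale base changes induce bijections on idempotents, and thus on open and closed subsets. Applied to the diagonal in $E \x_X E$, this shows that separatedness descends. Applied to the level sets of the degree, it shows that a degree which is locally constant on $\X$ is locally constant on $X$. Quasi-compactness descends because $\pi$ is surjective and quasi-compact.
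\end{proof}

\section{Gluing and \'Etale Base Change}

The next lemma is the heart of the paper.

\begin{lem}\label{L:key}
Let $\pi \colon \X \to X$ be a categorical moduli space with $X$ quasi-compact, and let $U \subseteq X$ be a quasi-compact open. Let $\Y \to \X$ be a quasi-compact separated \'etale neighborhood of $\pi^{-1}(X \setminus U)$. Assume that $\Y_U=\X_P$ for a quasi-compact separated \'etale morphism $P \to U$. Let $f \colon \Y \to T$ be an $X$-morphism to a quasi-compact algebraic space over $X$, whose restriction to $\X_P$ comes from an $X$-morphism $h \colon P \to T$.

Then there are a quasi-compact separated \'etale morphism $W \to X$ and an isomorphism $\Y \cong \X_W$ over $\X$ such that $f$ factors through $W$.
\end{lem}

\begin{proof}
Put $Y=\Spec_T f_*\OO_{\Y}$, and let $g \colon \Y \to Y$ be the canonical map. By Lemma \ref{L:S} and flat base change, the direct image of $\OO_{\X_P}$ on $P$ is $\OO_P$. Therefore $Y_U=\Spec_{T_U} h_*\OO_P$. The morphism $h$ is separated and quasi-finite, because $P \to U$ is so and $T$ is quasi-separated. Thus $P \to Y_U \subseteq Y$ is a quasi-compact open immersion. The restriction of $g$ to $\Y_U=\X_P$ is the projection to $P$.

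Form the algebraic space $X^+=Y \amalg_P U$ of Proposition \ref{P:pushout}. The morphisms
$$\Y \to Y \to X^+ \quad \text{and} \quad \X_U \to U \to X^+$$
agree on $\Y_U$, so they glue to a morphism $q \colon \X \to X^+$. We obtain a morphism
$$\Y \to \X \x_{X^+} Y$$
between stacks that are \'etale over $\X$, and we claim that it is an isomorphism. Over $\X_U$ it is the identification $\Y_U=\X_P$, because $U \x_{X^+} Y=P$. A geometric point of $\X$ outside $\X_U$ has exactly one lift to $\Y$. Since $P$ lies over $U$, the map $g$ sends this lift into $Y \setminus P$. Hence $q$ sends the point into $X^+ \setminus U$, over which the fibers of $Y$ are single points. So our morphism is bijective on all geometric fibers, and the claim follows.

The universal property gives $s \colon X \to X^+$ with $q=s \circ \pi$. Put $W=X \x_{s,X^+} Y$. It is quasi-compact, separated and \'etale over $X$, and $\X_W=\X \x_{X^+} Y=\Y$. Finally, $f$ is the composite $\X_W \to W \to Y \to T$.
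\end{proof}

\begin{thm}\label{T:base}
If $\pi \colon \X \to X$ is a local moduli space and $X' \to X$ is \'etale, then $\X_{X'} \to X'$ is a categorical moduli space and a local moduli space.
\end{thm}

\begin{proof}
Opens of $X'$ are \'etale over $X$, so it is enough to prove the first assertion. Let $f \colon \X_{X'} \to T$ be a morphism to an algebraic space. By Lemma \ref{L:ff} ($\mathbf{ii}$), a factorization through $X'$ is unique, and its existence is \'etale local on $X'$. We may therefore assume that $X$ is quasi-compact and that $X' \to X$ is quasi-compact, separated and surjective. Replace $T$ by the product of $X'$ with a quasi-compact open of $T$ containing the image of $f$. Then $T$ is quasi-compact and $f$ is an $X'$-morphism.

For $d \geq 1$, let $X^{[d]}$ be the open and closed subspace of the $d$-fold product $X' \x_X \cdots \x_X X'$ that parametrizes tuples of distinct points. Its image $U_d \subseteq X$ is a quasi-compact open. We have $U_1=X$ and $U_{d+1} \subseteq U_d$, and $U_d$ is empty for large $d$. We prove by descending induction on $d$ that $f$ factors over $U_d$. For the induction step we may replace $X$ by $U_d$ and assume that $f$ factors over $U=U_{d+1}$.

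Let $T^{[d]}$ be the inverse image of $X^{[d]}$ in $T \x_X \cdots \x_X T$. The symmetric group $\mathfrak{S}_d$ acts freely on both spaces. Put
$$W_0=X^{[d]}/\mathfrak{S}_d, \qquad T_0=T^{[d]}/\mathfrak{S}_d.$$
Then $T^{[d]}=T_0 \x_{W_0} X^{[d]}$. The morphism $W_0 \to X$ is quasi-compact, separated and \'etale. Its geometric fibers consist of the $d$-element subsets of the fibers of $X' \to X$, so it is an \'etale neighborhood of $X \setminus U$.

Applying $f$ in each coordinate gives an equivariant morphism $\X_{X^{[d]}} \to T^{[d]}$, and hence a $W_0$-morphism $f_0 \colon \X_{W_0} \to T_0$. Over $U$ it factors through $(W_0)_U$, by the induction hypothesis. Apply Lemma \ref{L:key} to $\Y=\X_{W_0}$ and $f_0$. By Lemma \ref{L:ff} ($\mathbf{iii}$), the isomorphism $\X_{W_0} \cong \X_W$ so obtained comes from an isomorphism $W_0 \cong W$. Thus $f_0$ comes from a morphism $W_0 \to T_0$, which is a section of $T_0 \to W_0$ by Lemma \ref{L:ff} ($\mathbf{ii}$).

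Pull this section back to $X^{[d]}$, and compose it with the first projection $T^{[d]} \to T$. We find that $f$ factors after base change along the first projection $X^{[d]} \to X'$. This projection is \'etale and surjective, so $f$ factors through $X'$.
\end{proof}

\begin{prop}\label{P:connected}
The geometric fibers of a local moduli space are nonempty and connected.
\end{prop}

\begin{proof}
They are nonempty by Lemma \ref{L:S}. By Theorem \ref{T:base} we may assume that $X$ is affine. Suppose that a geometric fiber over $x \in X$ is disconnected. The corresponding idempotent is defined over a finite separable extension of $\kappa(x)$. Passing to an affine \'etale neighborhood, we may assume that it is defined over $\kappa(x)$. After shrinking $X$ it spreads out to a decomposition $\X_Z=\mathcal{A} \amalg \mathcal{B}$. Here $Z \subseteq X$ is a finitely presented closed subscheme containing $x$, and both $\mathcal{A}$ and $\mathcal{B}$ meet $\pi^{-1}(x)$.

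Glue two copies of $X$ along $X \setminus Z$. Map $\X \setminus \mathcal{B}$ to the first copy and $\X \setminus \mathcal{A}$ to the second, in both cases by $\pi$. The resulting morphism takes two different values on $\pi^{-1}(x)$, so it does not factor through $X$. This is a contradiction.
\end{proof}

\section{Descent of \'Etale Morphisms}

\begin{lem}\label{L:spread}
Let $\pi \colon \X \to X$ be quasi-compact with $X$ affine, and let $\E \to \X$ be quasi-compact and \'etale. Suppose that $\E$ is split over a geometric point lying above $x \in X$. Then there are a finitely presented locally closed subscheme $Z \subseteq X$ containing $x$, and a finite \'etale surjection $Z' \to Z$, such that $\E$ is split over $Z'$.
\end{lem}

\begin{proof}
Let $k$ be the field of the geometric point, and let $\bar\kappa \subseteq k$ be the algebraic closure of $\kappa(x)$. The splitting is defined over a finitely generated $\bar\kappa$-subalgebra of $k$, which has a $\bar\kappa$-point. So $\E$ is split over $\bar\kappa$, hence over the separable closure of $\kappa(x)$, hence over a finite separable extension $\kappa'$ of $\kappa(x)$.

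Now $\Spec \kappa(x)$ is the limit of the affine, finitely presented, locally closed subschemes $Z$ that contain $x$. The extension $\kappa'$ spreads out to a finite \'etale surjection onto some such $Z$. After shrinking $Z$, the splitting spreads out as well.
\end{proof}

\begin{lem}\label{L:step}
Let $\pi \colon \X \to X$ be a surjective categorical moduli space with $X$ quasi-compact. Let $U \subseteq X$ be a quasi-compact open, with reduced complement $Z$. If a quasi-compact separated \'etale morphism $\E \to \X$ descends over $U$ and is split over $Z$, then it descends.
\end{lem}

\begin{proof}
Write $\E_U=\X_P$. By Lemma \ref{L:ff} ($\mathbf{iii}$), the morphism $P \to U$ is quasi-compact and separated. Let $\Sigma_1, \dots, \Sigma_m$ be the sheets of $\E$ over $Z$. They are closed in $\E$. If $m=0$, then $\E=\X_P$ and we are done. Otherwise put
$$\Y_j=\E \setminus \bigcup_{i \neq j} \Sigma_i.$$
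This is a quasi-compact separated \'etale neighborhood of $\pi^{-1}(Z)$, with $(\Y_j)_U=\X_P$. Lemma \ref{L:key}, with $T=X$, gives $\Y_j \cong \X_{W_j}$. By Lemma \ref{L:ff} ($\mathbf{iii}$), the induced isomorphism over $U$ comes from an isomorphism $(W_j)_U \cong P$.

The stack $\E$ is obtained by gluing the $\Y_j$ along their common open substack $\X_P$. It is therefore the pull-back of the space obtained by gluing the $W_j$ along $P$.
\end{proof}

\begin{thm}\label{T:descent}
Let $\pi \colon \X \to X$ be a local moduli space. Pull-back along $\pi$ is an equivalence from the category of quasi-compact separated \'etale morphisms to $X$ onto the category of fiberwise split, quasi-compact, separated \'etale morphisms to $\X$. It matches covering spaces of $X$ with fiberwise split covering spaces of $\X$.
\end{thm}

\begin{proof}
Pull-backs are clearly fiberwise split. In view of Lemma \ref{L:ff} ($\mathbf{iii}$), it remains to show that a fiberwise split $\E \to \X$ as in the statement descends. By Theorem \ref{T:base} we may assume that $X$ is affine.

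By compactness of the constructible topology, $X$ is covered by finitely many subschemes as in Lemma \ref{L:spread}. These are constructible, so there are quasi-compact opens
$$\emptyset=U_0 \subseteq U_1 \subseteq \cdots \subseteq U_m=X$$
such that each $U_i \setminus U_{i-1}$ is contained in one of them. We show by induction on $i$ that $\E$ descends over $U_i$.

Let $Z=U_i \setminus U_{i-1}$, with its reduced structure. It is closed in $U_i$, and $\E$ is split over an \'etale cover $Z'$ of $Z$. \'Etale morphisms lift locally along closed immersions. Hence every point of $Z'$ has an open neighborhood of the form $X' \x_{U_i} Z$, where $X'$ is affine and \'etale over $U_i$. By Theorem \ref{T:base}, $\X_{X'} \to X'$ is a categorical moduli space. By Lemma \ref{L:step} and the induction hypothesis, $\E$ descends over $X'$. These $X'$, together with $U_{i-1}$, form an \'etale cover of $U_i$. So $\E$ descends over $U_i$.
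\end{proof}

\section{The Fundamental Group of a Local Moduli Space}

We first examine fibers that consist of one point.

\begin{lem}\label{L:point}
Let $\F$ be an algebraic stack over an algebraically closed field $k$. Assume that $|\F|$ is a single point, represented by $y \in \F(k)$. A separated \'etale morphism $\E \to \F$ is a disjoint union of copies of $\F$ if and only if $\Aut(y)$ acts trivially on the fiber $\E_y$.
\end{lem}

\begin{proof}
The condition is clearly necessary. For the converse we may assume that $\E$ is quasi-compact, since $\E$ is the filtered union of its quasi-compact opens. The finite set $\E_y$ surjects onto $|\E|$. Every open substack of $\E$ has constant degree over $\F$, so it is finite over $\F$, and hence closed in $\E$. A finite spectral space in which every open set is closed is discrete. Thus $|\E|$ is discrete.

Suppose that $e,e' \in \E_y$ have the same image in $|\E|$. The space of isomorphisms between them is nonempty and of finite type over $k$, so it has a $k$-point. This gives an element of $\Aut(y)$ that carries $e$ to $e'$, whence $e=e'$. Therefore each point of $|\E|$ defines an open and closed substack of degree one over $\F$.
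\end{proof}

Suppose that $\pi \colon \X \to X$ is \emph{bijective on geometric points}. This means that $\X(k)/{\cong} \to X(k)$ is bijective for every algebraically closed field $k$. Then every geometric fiber of $\pi$ is as in Lemma \ref{L:point}. Moreover, a point has the same automorphisms in the fiber as in $\X$, because $X$ is an algebraic space. We obtain the following.

\begin{cor}\label{C:FPR}
If $\pi$ is bijective on geometric points, then a separated \'etale morphism to $\X$ is fiberwise split if and only if it is FPR.
\end{cor}

Now let $\X$ be connected, with base point $\xi$. Take a geometric point $x$ of $X$, a geometric point $y$ of $\X_x$, and a path in $\X$ from $y$ to $\xi$. These give a homomorphism $\pi_1(\X_x,y) \to \pi_1(\X,\xi)$. Let $K$ be the closed subgroup generated by the images of all these homomorphisms. It is normal. It contains $N$, because each $\omega_y$ factors through the fundamental group of a fiber.

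\begin{thm}\label{T:main}
Let $\X$ be a connected algebraic stack, and let $\pi \colon \X \to X$ be a local moduli space. Then the sequence
$$1 \to K \to \pi_1(\X,\xi) \to \pi_1(X,\pi(\xi)) \to 1$$
is exact. If $\pi$ is bijective on geometric points, then $K=N$, so that
$$\pi_1(\X,\xi)/N \cong \pi_1(X,\pi(\xi)).$$
\end{thm}

\begin{proof}
The space $X$ is connected because $\pi$ is surjective. Pull-back of covering spaces is fully faithful, so the map of fundamental groups is surjective (\cite{SGA1}, Expos\'e V, Section 6). Its kernel acts trivially on the fiber of a covering space of $\X$ if and only if that covering space descends.

By Theorem \ref{T:descent}, the covering spaces that descend are the fiberwise split ones. The geometric fibers of $\pi$ are connected (Proposition \ref{P:connected}), so these are the covering spaces on whose fiber $K$ acts trivially. A closed normal subgroup of a profinite group is determined by the finite continuous actions in which it acts trivially. Hence the kernel is $K$. The last assertion follows in the same way from Corollary \ref{C:FPR}.
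\end{proof}

When $\pi$ is bijective on geometric points, locality is exactly the hypothesis under which the descent theorem holds. The implication ($\mathbf{ii}$)$\Rightarrow$($\mathbf{i}$) below is the standard argument of \cite{Kollar} and \cite{RydhQ}.

\begin{prop}
Let $\pi \colon \X \to X$ be quasi-compact and bijective on geometric points. The following are equivalent.
\begin{itemize}
\item[$\mathbf{i}$)] $\pi$ is a local moduli space.
\item[$\mathbf{ii}$)] $\OO_X=\pi_*\OO_{\X}$, and for every quasi-compact open $U \subseteq X$, every quasi-compact separated \'etale FPR morphism to $\X_U$ descends to $U$.
\end{itemize}
\end{prop}

\begin{proof}
Lemma \ref{L:S}, Theorem \ref{T:descent} and Corollary \ref{C:FPR} show that ($\mathbf{i}$) implies ($\mathbf{ii}$). Assume ($\mathbf{ii}$), so that $\mathbf{(S)}$ holds, and let $f \colon \X_U \to T$ be a morphism to an algebraic space. Choose an affine scheme $T'$ and an \'etale map $T' \to T$ whose image contains that of $f$. Then $\X_U \x_T T' \to \X_U$ is quasi-compact, separated, \'etale, surjective and FPR. It is therefore of the form $\X_E$ for an \'etale cover $E \to U$. The map $\X_E \to T'$ factors through $E$ by Lemma \ref{L:ff} ($\mathbf{i}$). So $f$ factors uniquely through $U$ by Lemma \ref{L:ff} ($\mathbf{ii}$).
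\end{proof}

\part{Counterexamples and infinite covering spaces}

\section{Counterexamples}

The stacks in this section are quotients by open subgroupoids of action groupoids. The ground field for the examples is $\C$.

\begin{ex}\label{E:fibers}
{\it A smooth stack with a local moduli space for which $K \neq N$.} Let $\Gm \x \mu_2$ act on $\A^2$ by $(t,\epsilon)(x,y)=(tx,\epsilon ty)$. Let $R$ be the open subgroupoid of the action groupoid that contains all arrows with $\epsilon=1$, and those arrows with $\epsilon=-1$ whose source satisfies $xy \neq 0$. Put $\X=[\A^2/R]$.

Every $\Gm$-invariant morphism from $\A^2$ to an algebraic space is constant (\cite{Alper}, Theorem 6.6). So $\X \to \Spec \C$ is a categorical moduli space, and it is trivially local. The stabilizer of the origin is $\Gm$ and all other stabilizers are trivial. Hence $N=1$ (\cite{Noohi}, Example 4.2). On the other hand, $\epsilon$ defines a $\mu_2$-torsor on $\X$. Over the open substack $xy \neq 0$ it is the connected covering $\Gm \to \Gm/\mu_2$. Thus $K=\pi_1(\X)$ is not trivial.
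\end{ex}

\subsection{A coarse moduli space for which the formula fails}

Fix integers $n \geq 2$ and $r \geq 1$, and a polynomial $p(v)$ of degree $r$ with distinct roots. Let $C$ be the smooth irreducible affine curve $y^n=p(v)$, and put $V=\A^1 \x C$, with coordinate $x$ on the first factor. The group $\Gamma=\mu_n \x \mu_n$ acts on $V$ by
$$(a,b)(x,y,v)=(ax,by,v),$$
and $V/\Gamma=\Spec \C[x^n,v]=\A^2$. Let $L=\{y=0\}$, which is a disjoint union of $r$ lines. Let $O=\{x=y=0\}$, which has one point on each of these lines. Let $\Delta \subseteq \Gamma$ be the diagonal subgroup. For a point $w$ of $V$ put
$$\Gamma_w=\begin{cases} \Gamma & \text{if } w \in V \setminus L, \\ \Delta & \text{if } w \in L \setminus O, \\ 1 & \text{if } w \in O. \end{cases}$$
The three strata are $\Gamma$-stable, and
$$R=\{(\gamma,w) \mid \gamma \in \Gamma_w\} \subseteq \Gamma \x V$$
is an open subgroupoid of the action groupoid. The quotient $\X=[V/R]$ is a smooth connected Deligne--Mumford stack of dimension two. It is of finite type and has quasi-affine diagonal.

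We first show that invariance of a morphism propagates along fixed loci.

\begin{lem}\label{L:propagate}
Let $f \colon V \to T$ be a morphism to an algebraic space, and let $\gamma \in \Gamma$. Let $A_\gamma$ be the largest open subscheme of $V$ on which $f \circ \gamma=f$. If $A_\gamma$ meets an irreducible closed subvariety $F$ that is fixed pointwise by $\gamma$, then $A_\gamma$ contains $F$.
\end{lem}

\begin{proof}
Let $o \in F$ be a closed point, and let $S$ be the henselization of $V$ at $o$. This is an integral strictly henselian scheme. The element $\gamma$ acts on $S$, and it acts as the identity on $S \x_V F$. Choose an affine \'etale neighborhood $T' \to T$ of $f(o)$, and lift $f|_S$ to a morphism $f' \colon S \to T'$.

Over $S'=S \x_V A_\gamma$, the morphisms $f'$ and $f' \circ \gamma$ lift the same morphism to $T$. Since $T' \to T$ is separated and \'etale, they agree on an open and closed subscheme of $S'$. This subscheme contains $S' \x_V F$, which is nonempty because the generic point of $F$ lies in $A_\gamma$ and in the image of $S$. As $S'$ is connected, the two morphisms agree on $S'$. As $T'$ is affine and $S$ is integral, they agree on $S$.

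Thus $f \circ \gamma=f$ on $S$, hence on an \'etale neighborhood of $o$, hence on its open image. So $A_\gamma$ contains every closed point of $F$.
\end{proof}

\begin{thm}\label{T:counter}
The morphism $\pi \colon \X \to \A^2$ is a categorical moduli space, and it is bijective on geometric points. The group $\pi_1(\X)/N$ is the profinite completion of the free product of $r$ cyclic groups of order $n$, whereas $\pi_1(\A^2)$ is trivial.
\end{thm}

\begin{proof}
On $L$ the group $\Gamma$ acts through its first factor, onto which $\Delta$ surjects. The points of $O$ are fixed by $\Gamma$. So $R$ and $\Gamma$ have the same orbits, and $\pi$ is bijective on geometric points.

A morphism from $\X$ to an algebraic space $T$ is the same as an $R$-invariant morphism $f \colon V \to T$. The quotient $V \to V/\Gamma$ is categorical among algebraic spaces \cite{RydhQ}, so it is enough to show that such an $f$ is $\Gamma$-invariant. Fix $a \in \mu_n$, and put
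$$\sigma=(a,1), \qquad \tau=(1,a), \qquad \delta=(a,a)=\sigma\tau.$$
By $R$-invariance, $A_\sigma$ and $A_\tau$ contain $V \setminus L$, and $A_\delta$ contains $V \setminus O$.

The irreducible curve $\{x=0\} \cong C$ is fixed by $\sigma$ and is not contained in $L$. By Lemma \ref{L:propagate}, $A_\sigma$ contains it. In particular $A_\sigma$ contains $O$, and therefore the generic point of each line of $L$. The intersection $V'$ of the $\Gamma$-translates of $A_\sigma \cap A_\delta$ is a $\Gamma$-stable open that contains these generic points. On $V'$ we have
$$f \circ \tau=f \circ \sigma\tau=f \circ \delta=f.$$
Thus $A_\tau$ meets each line of $L$. These lines are fixed by $\tau$, so $A_\tau=V$ by Lemma \ref{L:propagate}. It follows that $f \circ \delta=f \circ \tau\sigma=f \circ \sigma$ on all of $V$, whence $A_\sigma=A_\delta$. This open set contains both $O$ and $V \setminus O$. So $f$ is invariant under $\sigma$ and $\tau$, and hence under $\Gamma$.

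It remains to compute the fundamental group. A covering space of $\X$ is a covering space of $V$ with an action of $R$. Since $V$ is normal and $R$ is open and dense in $\Gamma \x V$, this action extends uniquely to an action of $\Gamma$, and morphisms that commute with $R$ commute with $\Gamma$. So $\X$ has the same fundamental group as
$$[V/\Gamma]=[\A^1/\mu_n] \x [C/\mu_n].$$
The second factor is the affine line with $r$ orbifold points of order $n$. By the Riemann existence theorem and van Kampen's theorem,
$$\pi_1(\X)=\mu_n \x \Pi,$$
where $\Pi$ is the profinite completion of the free product of $r$ cyclic groups of order $n$.

The points of $L$ have trivial stabilizer in $\X$, because $\Delta$ acts freely on $L \setminus O$. The only nontrivial stabilizers are the groups $\mu_n \x 1$ at the points with $x=0$ and $y \neq 0$. They map onto the first factor of $\pi_1(\X)$. Hence $\pi_1(\X)/N=\Pi$.
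\end{proof}

Every finite group is a quotient of $\Pi$ for suitable $n$ and $r$, so Theorem \ref{T:intro2} follows. For $n=r=2$ the group $\Pi$ is already infinite.

\begin{rem}
The failure of locality can be seen directly. Over the open set $x^n \neq 0$ all stabilizers are trivial, so there $\X$ is itself an algebraic space. It is not separated, so it differs from its image in $\A^2$. Note also that $\pi$ is a universal homeomorphism with $\pi_*\OO_{\X}=\OO_{\A^2}$, because $\X \to [V/\Gamma]$ is \'etale and bijective on geometric points. So the formula fails even for a quotient that is both geometric and categorical.
\end{rem}

There is no such example over a curve.

\begin{prop}\label{P:curves}
Let $X$ be an algebraic space of finite type and of dimension at most one over an algebraically closed field. Then the conclusions of Theorem \ref{T:main} hold for every categorical moduli space $\pi \colon \X \to X$ with $\X$ connected.
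\end{prop}

\begin{proof}
We have $\OO_X=\pi_*\OO_{\X}$ by Lemma \ref{L:S}. The fiber over a closed point $z$ is nonempty, since otherwise $\pi$ would factor through $X \setminus \{z\}$. It is connected, since otherwise we could double the point $z$ as in the proof of Proposition \ref{P:connected}.

At a non-closed point $\eta$, the strict henselization $S$ of $X$ is local Artinian, and $\Gamma(\X_S,\OO)=\Gamma(S,\OO)$. So the geometric fiber over $\eta$ is nonempty and connected. A covering space that is split over this geometric point is split over $S$, and hence over an \'etale neighborhood of $\eta$.

Thus $\mathbf{(S)}$ holds, and every fiberwise split covering space descends over the complement of finitely many closed points. By Lemma \ref{L:step} it descends. We conclude as in the proof of Theorem \ref{T:main}.
\end{proof}

\section{Infinite Covering Spaces}

When $X$ is locally Noetherian, the quasi-compactness hypothesis on $\E$ can be removed from Theorem \ref{T:descent}.

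\begin{thm}\label{T:infinite}
Let $\pi \colon \X \to X$ be a local moduli space with $X$ locally Noetherian. Then every fiberwise split separated \'etale morphism $\E \to \X$ descends.
\end{thm}

\begin{proof}
We may assume that $X$ is affine. Let $E \to X$ be the \'etale algebraic space that represents the sheaf $X' \mapsto \Hom_{\X}(\X_{X'},\E)$ on the small \'etale site of $X$. We show that the natural morphism $\X_E \to \E$ is an isomorphism over each point of $X$, by induction on the dimension of its local ring.

Let $x$ be the geometric point given by an algebraic closure of the residue field, and let $S$ be the strict henselization of $X$ at $x$. Then $E_x=\Hom_{\X}(\X_S,\E)$. We must show that every sheet $\Sigma$ of $\E$ over $x$ lies on exactly one such section. The stack $\X_S$ is connected, because $\Gamma(\X_S,\OO)=\Gamma(S,\OO)$. Since $\E \to \X$ is separated, there is at most one section through $\Sigma$.

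Let $U$ be the complement of the closed point of $S$. By induction, $\E_U=\X_{E_U}$. Regard $\Sigma$ as a quasi-compact open and closed subset of the closed fiber of $\E_S \to S$. Choose a quasi-compact open $\Y_0 \subseteq \E_S$ that meets this fiber exactly in $\Sigma$. As $U$ is quasi-compact, $(\Y_0)_U$ is contained in $\X_P$ for some quasi-compact open $P \subseteq E_U$. The open substack $\Y=\Y_0 \cup \X_P$ of $\E_S$ is quasi-compact and fiberwise split over $S$.

There is an affine \'etale neighborhood $X'$ of $x$ such that $\Y$ is the pull-back of a quasi-compact open $\Y' \subseteq \E_{X'}$. By Lemma \ref{L:spread}, the set of points of $X'$ over whose geometric points $\Y'$ is split is open in the constructible topology. It contains the image of $S$. By compactness it contains the image of a smaller \'etale neighborhood, so we may assume that $\Y'$ is fiberwise split.

Theorems \ref{T:base} and \ref{T:descent} now give $\Y'=\X_W$ with $W \to X'$ \'etale. The point of $W$ that corresponds to $\Sigma$ extends to a section $S \to W$. Its pull-back is a section $\X_S \to \E$ through $\Sigma$.
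\end{proof}

Following Bhatt and Scholze (\cite{BS}, Section 7), a \emph{geometric covering} of a locally Noetherian stack is an \'etale morphism that satisfies the valuative criterion of properness. It is separated, but need not be quasi-compact. For a connected scheme, the geometric coverings are classified by the pro-\'etale fundamental group. The following is therefore the pro-\'etale counterpart of Theorem \ref{T:main}.

\begin{cor}
Let $\pi \colon \X \to X$ be a local moduli space of finite type, with $X$ locally Noetherian. Pull-back is an equivalence between geometric coverings of $X$ and fiberwise split geometric coverings of $\X$. If $\pi$ is bijective on geometric points, the latter are exactly the FPR geometric coverings.
\end{cor}

\begin{proof}
Let $\E \to \X$ be a fiberwise split geometric covering. By Theorem \ref{T:infinite} and Lemma \ref{L:ff} ($\mathbf{iii}$), we have $\E=\X_E$ with $E \to X$ separated and \'etale. The valuative criterion for $E \to X$ can be checked on strictly henselian valuation rings. So it is enough to show that $E_S$ is a disjoint union of copies of $S$ whenever $S$ is the strict henselization of $X$ at a geometric point $x$.

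The stack $\X_S$ is Noetherian and connected. Each element of $E_x$ gives a section of $\E_S \to \X_S$, whose image is a connected component of the locally Noetherian stack $\E_S$. The union of the remaining components is a geometric covering of $\X_S$. Its image is open and stable under specialization, so it is open and closed. This image misses the closed fiber, so it is empty. Thus $E_x \x S \to E_S$ becomes an isomorphism after pull-back along the surjection $\X_S \to S$, and it is an isomorphism.

Full faithfulness is Lemma \ref{L:ff} ($\mathbf{iii}$), and the last assertion is Corollary \ref{C:FPR}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alper} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013), 2349--2402.

\bibitem{AHR} J. Alper, J. Hall and D. Rydh, \emph{The \'etale local structure of algebraic stacks}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{59} (2026), 125--198.

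\bibitem{BS} B. Bhatt and P. Scholze, \emph{The pro-\'etale topology for schemes}, Ast\'erisque \textbf{369} (2015), 99--201.

\bibitem{BB} I. Biswas and N. Borne, \emph{The Nori fundamental gerbe of tame stacks}, arXiv:1502.07023.

\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{KM} S. Keel and S. Mori, \emph{Quotients by groupoids}, Ann. of Math. \textbf{145} (1997), 193--213.

\bibitem{Kollar} J. Koll\'ar, \emph{Quotient spaces modulo algebraic groups}, Ann. of Math. \textbf{145} (1997), 33--79.

\bibitem{Landi} A. Landi, \emph{Factorizations of moduli morphisms and universal maps to Deligne--Mumford stacks}, arXiv:2604.06320.

\bibitem{LM} G. Laumon and L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem{Noohi} B. Noohi, \emph{Fundamental groups of algebraic stacks}, J. Inst. Math. Jussieu \textbf{3} (2004), 69--103; arXiv:math/0201021.

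\bibitem{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem{RydhD} D. Rydh, \emph{\'Etale d\'evissage, descent and pushouts of stacks}, J. Algebra \textbf{331} (2011), 194--223.

\bibitem{RydhQ} D. Rydh, \emph{Existence and properties of geometric quotients}, J. Algebraic Geom. \textbf{22} (2013), 629--669.

\bibitem{RydhA} D. Rydh, \emph{Noetherian approximation of algebraic spaces and stacks}, J. Algebra \textbf{422} (2015), 105--147.

\bibitem{SP} The Stacks Project Authors, \emph{The Stacks Project}, \texttt{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
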